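# Classification of the integrable boundary conditions for the Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary conditions for the Toda lattice that are compatible with at least one higher symmetry are classified, with no restriction on their order or form. Equivalently, all analytic differential constraints compatible with one nonlinear flow of the ZS-AKNS hierarchy are found. After its first integrals are fixed, a constraint compatible with a flow $t_n$, $n\ge2$, is either a shift of $u=0$ or $v=0$, or a Bäcklund dressing of $u=1$. In both cases it is compatible with all odd flows. This proves two hypotheses of Adler and Habibullin. The dressed constraints have even order, and exactly $4k+3$ families have order $2k$. Explicit dependence on $x$ arises only from the transformation $q_j\to q_j+\varepsilon x$.

**Key words:** Toda lattice, boundary conditions, differential constraints, Bäcklund transformation, reflection matrix

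## 1. Introduction

This paper deals with the ways of cutting off the Toda lattice
$$q_{j,xx}=e^{q_{j+1}-q_j}-e^{q_j-q_{j-1}}\tag{1}$$
at one end so that a higher symmetry survives. In the variables $u=e^{q_1}$, $v=e^{-q_0}$ the symmetries of (1) become the ZS-AKNS hierarchy [10], which begins with
$$\begin{aligned}u_{t_2}&=u_{xx}+2u^2v,& -v_{t_2}&=v_{xx}+2v^2u,\\ u_{t_3}&=u_{xxx}+6uvu_x,& v_{t_3}&=v_{xxx}+6uvv_x.\end{aligned}\tag{2}$$
A boundary condition becomes a differential constraint
$$F(x,u,v,u_x,v_x,\dots)=0.\tag{3}$$
Adler and Habibullin showed that the boundary condition is compatible with a symmetry exactly when (3) is compatible with the corresponding flow [1, Proposition 2.3].

They found by direct calculation the constraints of first order and those of the form $u=P(v,v_x,v_{xx})$. They produced further examples by means of the transformations
$$S_c(u,v)=(cu,\,v/c),\qquad R(u,v)=(v,u),\qquad T(u,v)=(u_{xx}-u_x^2/u+u^2v,\ 1/u),\tag{4}$$
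$$B_\mu:\qquad u_x=\tilde u+\mu u+u^2\tilde v,\qquad -\tilde v_x=v+\mu\tilde v+u\tilde v^2.\tag{5}$$
Section 3 of [1] states two hypotheses.

* **H1.** A constraint compatible with some odd higher flow is compatible with the flow $t_3$.
* **H2.** All constraints compatible with the odd flows are obtained from $u=1$ and $u=0$ by the transformations (4), (5).

The symmetry approach was extended to other lattices in [3, 4], and [4] again states the existence of a test symmetry as a hypothesis. Complete results were obtained for the Burgers equation [2]. In Sklyanin's approach [5] one starts from a solution of the reflection equation. Dynamical solutions give further boundary conditions for (1), including those of type $D_n$ [6–8]. The shifts of $u=0$ are studied in [9]. These works on the Toda lattice and the ZS-AKNS hierarchy construct examples or classify within an ansatz. To my knowledge neither H1 nor H2 has been proved.

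We prove both, assuming compatibility with a single flow, and determine the order and the parameters of every constraint. Several tools are borrowed. Formal diagonalization and canonical conserved densities come from the symmetry approach [11]. The idea that a nontrivial density restricts the time dependence of formal symmetries is used in [12]. Factorization of Darboux matrices is standard (see [13] and the references there). The combination of a reflection with a Bäcklund transformation appears in [1, Section 4].

The paper has the following plan. Section 2 states the classification. Section 3 shows that the linear problem remains irreducible on a nondegenerate constraint. In Section 4 a polynomial reflection matrix is derived from the compatibility condition. In Section 5 it is factored, which reduces the constraint to $u=1$. Section 6 lists the constraints of each order, and Section 7 treats explicit dependence on $x$.

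## 2. Differential constraints and their dressing

Put $\sigma=\mathrm{diag}(1,-1)$ and consider the system
$$Q_x=[U,Q],\qquad \operatorname{tr}Q=0,\qquad U=\begin{pmatrix}\lambda/2&u\\-v&-\lambda/2\end{pmatrix}.\tag{6}$$
It has a unique formal solution
$$Q_0=\begin{pmatrix}h&e\\f&-h\end{pmatrix}=\frac\sigma2+O(\lambda^{-1}),\qquad Q_0^2=\frac14 .$$
A polynomial $\omega(\lambda)$ with complex coefficients defines the flow
$$U_t=V_x+[V,U],\qquad V=(\omega Q_0)_+,\tag{7}$$
where $+$ denotes the polynomial part in $\lambda$. The time $t_n$ corresponds to $\omega=\lambda^n$. A bar will denote the substitution $\lambda\to-\lambda$. The pair $(v,u)$ has the matrix $-\bar U^T$ and evolves by the flow $-\bar\omega$.

We write $(u_j,v_j)=T^j(u,v)$, so that $u_j=1/v_{j+1}$. The following facts are taken from [1, Section 3].

* The transformations $S_c$, $T$, $B_\mu$ act on every flow. For $B_\mu$ this means that the flow extends to the new variable $\tilde v$.
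* The relations $TB_\mu=B_\mu T$ and $RTR=T^{-1}$ hold.
* The constraint $u=0$ is compatible with all flows, and $u=1$ with all odd flows.

Each of $S_c$, $T$, $B_\mu$ is equivalent to an equation $G_x=\tilde UG-GU$, where $G$ is respectively $\mathrm{diag}(c,1)$,
$$L=\begin{pmatrix}\lambda-u_x/u&u\\-1/u&0\end{pmatrix},\qquad B=\begin{pmatrix}\lambda-\mu-u\tilde v&u\\-\tilde v&1\end{pmatrix}.\tag{8}$$
Here $\det L=1$ and $\det B=\lambda-\mu$.

All functions are complex analytic, and all statements are local and refer to generic points. Thus, after exchanging $u$ and $v$ if necessary, we may write (3) as
$$F=u^{(m)}-H(x,u,\dots,u^{(m-1)},v,\dots,v^{(l)})=0,$$
with arbitrary $m,l$. The constraint and its differential consequences define a manifold $\mathcal M$ with coordinates $x,u,\dots,u^{(m-1)},v,v_x,\dots$. The constraint is *compatible* with (7) if $D_tF=0$ on $\mathcal M$. A *first integral* is a function $I$ on $\mathcal M$ with $I_x=0$. Its *order* is the highest order of a derivative that enters $F$.

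**Definition.** The constraints $u_j=0$ and $v_{-j}=0$, $j\ge0$, are called *degenerate*. The *dressed constraint* $\mathcal D_{N,j}(c,\mu_1,\dots,\mu_N)$ is the set of jets of the pairs
$$(u,v)=B_{\mu_N}\cdots B_{\mu_1}T^jS_c(1,w),\tag{9}$$
where the function $w$ and the $N$ constants of integration of the Riccati equations (5) are arbitrary.

We denote by $v(1),\dots,v(N)$ the successive values of $\tilde v$ in (9). All derivatives of $u,v$ are rational functions of $c$, the $\mu_i$, the $v(i)$ and the derivatives of $w$. By the facts quoted above, dressed constraints are compatible with all odd flows, and degenerate ones with all flows.

**Theorem.** *Let $\omega$ have degree $n\ge2$ and contain no term $\lambda^{n-1}$; for instance, $t=t_n$. If the constraint (3) is compatible with the flow (7), then one of the following holds.*

*i) The constraint is degenerate.*

*ii) The polynomial $\omega+\bar\omega$ is constant. There are integers $N\ge0$, $j$ and first integrals $c,\mu_1,\dots,\mu_N$ (possibly constant) whose common level sets coincide locally with the dressed constraints $\mathcal D_{N,j}(c,\mu_1,\dots,\mu_N)$.*

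*Conversely, for all $N,j$ and all numbers $c\ne0$, $\mu_i$, the set $\mathcal D_{N,j}$ is given by a single algebraic differential constraint without nonconstant first integrals. Its order is*
$$2\max(N+j-1,\,-j).\tag{10}$$
*This constraint determines $N$, $j$, $c^2$ and the unordered collection of the $\mu_i^2$.*

**Consequence.** *A constraint compatible with one flow $t_n$, $n\ge2$, is compatible with all odd flows. For even $n$ it is degenerate. Thus H1 is true, and H2 is true once the first integrals are fixed.*

**Remark.** First integrals cannot be left out of the statement. The constraints $u_x=a(u,v)v_x$ of [1, Proposition 3.2] contain an arbitrary function, and they are one-parameter unions of linear constraints. The condition on the term $\lambda^{n-1}$ is a normalization, which is removed in Section 7.

## 3. The linear problem on a constraint

Let $\mathcal F$ be the algebraic closure of the field of meromorphic germs on $\mathcal M$, each germ depending on finitely many coordinates. Any finite set of its elements consists of analytic functions near a generic point. The derivations $D=D_x$ and $D_t$ act on $\mathcal F$ and commute. The field $C=\ker D$ is algebraically closed and stable under $D_t$.

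Let $\Omega$ be the $\mathcal F$-span of the differentials, taken modulo $dx$. It is the $\mathcal F[D]$-module with generators $du,dv$ and the single relation
$$\ell=F_u\,du+F_v\,dv=0,$$
where $F_u,F_v$ are the linearization operators of $F$. The space $\Omega$ has infinite dimension over $\mathcal F$.

Suppose first that $u_j=0$ in $\mathcal F$ for some $j\ge0$. Then $(u,v)=T^{-j}(0,v_j)$. The derivatives of $v_j$ are independent, since otherwise $\Omega$ would be finite-dimensional. So the constraint is $u_j=0$. The case $v_{-j}=0$ is the same. This is case i).

From now on all $u_j,v_j$ are nonzero. The derivatives of $u,v$ generate a field of infinite transcendence degree over $C$. Indeed, otherwise all of them would be functions of finitely many variables. Proposition 3.1 uses only these two properties.

A *series* will mean a Laurent series in $\lambda^{-1}$ over $\mathcal F$. We repeatedly use the observation
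$$g_x/g=O(1)\quad\text{for every nonzero series }g.\tag{$*$}$$
The equations
$$y_x=-v-\lambda y-uy^2,\qquad \check y_x=u+\lambda\check y+v\check y^2\tag{11}$$
have unique solutions of negative degree, $y=-v/\lambda+\dots$ and $\check y=-u/\lambda+\dots$. They diagonalize the linear problem:
$$Y=\begin{pmatrix}1&\check y\\y&1\end{pmatrix},\qquad Y^{-1}UY-Y^{-1}Y_x=\mathrm{diag}\Bigl(\frac\lambda2+uy,\ -\frac\lambda2-v\check y\Bigr).\tag{12}$$
Moreover $Q_0=\frac12Y\sigma Y^{-1}$, whence $h+ey=\frac12$ and $f=y(h+\frac12)$.

Let $\mathcal S$ be the set of series whose coefficients generate a field of finite transcendence degree over $C$. It is a differential field containing $\mathcal F(\lambda)$ and $C((\lambda^{-1}))$.

**Proposition 3.1.** *The system (6) is irreducible over $\mathcal S$.*

**Proof.** We first show that $y\notin\mathcal S$. Let $y_j$ be the series $y$ of the pair $(u_j,v_j)$. The matrix $L$ gives
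$$-v_j/y_j=\lambda+v_{j,x}/v_j+y_{j-1}/v_j .$$
Let $\mathcal E_j$ be the algebraic closure of the field generated by $C$ and the coefficients of $y_j$. The last formula shows that $v_j\in\mathcal E_j$ and $\mathcal E_{j-1}\subset\mathcal E_j$. Equation (11), with $u_{j-1}=1/v_j$, shows that $D\mathcal E_{j-1}\subset\mathcal E_j$.

If $y\in\mathcal S$, then $\mathcal E_{j-1}=\mathcal E_j$ for some $j\le0$. This field is stable under $D$ and contains $u_{j-1},v_{j-1}$. It therefore contains all derivatives of $u,v$, which is impossible. Applying $R$, we also get $\check y\notin\mathcal S$.

The trace form is invariant, so a reducible system (6) has an invariant line. Let it be spanned by $Q$, with $Q_x=[U,Q]+gQ$. By (12) and $(*)$, each nonzero component of $Y^{-1}QY$ forces one of the incompatible relations $g=\lambda+O(1)$, $g=O(1)$, $g=-\lambda+O(1)$. Hence only one component is nonzero.

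If it is off-diagonal, then $y$ or $\check y$ is a ratio of entries of $Q$. If it is diagonal, then $e/h,f/h\in\mathcal S$. In that case $h=\frac12(1+ef/h^2)^{-1/2}$ and $y=f/(h+\frac12)$ belong to $\mathcal S$. Each possibility is a contradiction. ∎

In particular, $u$ and $v$ cannot vanish for any pair related to ours by a gauge matrix rational in $\lambda$. Below we also use the two solutions of (6) that are series multiplied by a formal exponential.

**Proposition 3.2.** *Let $A_1,A_2\in\mathcal F[D]$ be not both zero, and put $\theta=A_1Q_{12}+A_2Q_{21}$. On every nonzero solution of (6) the quantities $\theta,\theta_x,\theta_{xx}$ are linearly independent over $\mathcal S$. The system (6) is equivalent over $\mathcal F(\lambda)$ to an equation*
$$\mathcal L(\lambda)\theta=(D^3+a_2D^2+a\,D+a_0)\theta=0.$$
*The rational function $a$ has no poles in $C$, and $a=-\lambda^2+O(\lambda)$.*

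**Proof.** By (6),
$$Q_{12,x}=\lambda Q_{12}-2uQ_{11},\qquad Q_{21,x}=-\lambda Q_{21}-2vQ_{11},\qquad Q_{11,x}=uQ_{21}+vQ_{12}.$$
Thus $\theta$ is a linear form in $Q$ with coefficients in $\mathcal F[\lambda]$. Let $k$ be the greater of the orders of $A_1,A_2$. The terms $\lambda^k$ of $\theta$ reproduce, up to sign, the coefficients of $D^k$ in these operators, so the form is nonzero.

By irreducibility, $\theta,\theta_x,\theta_{xx}$ are a basis of the linear forms, and no nonzero form over $\mathcal S$ vanishes on a nonzero solution. This proves the first two assertions.

The three formal solutions give $\theta_x/\theta=s\lambda+O(1)$ with $s=1,0,-1$. Substituting them in $\mathcal L\theta=0$ yields a linear system with a Vandermonde leading part. Its solution has $a=-\lambda^2+O(\lambda)$.

Let $b\in C$, and let $\mathcal O$ be the local ring of $\mathcal F[\lambda]$ at $\lambda=b$. The $\mathcal O$-module generated by all the forms $D^i\theta$ lies in $\mathcal O^3$, so it is free of rank 3. Its reduction modulo $\lambda-b$ is a three-dimensional differential module generated by $\theta$. Hence the reduction is spanned by $\theta,\theta_x,\theta_{xx}$. By Nakayama's lemma these forms generate the module itself, so $a\in\mathcal O$. ∎

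We also need a variational derivative on $\mathcal M$. By the Ore property there are operators $P_1,P_2\in\mathcal F[D]$, not both zero, with $F_uP_1+F_vP_2=0$. Let $\delta g$ be the image of $dg$ under the $\mathcal F[D]$-linear map $\Omega\to\mathcal F[D]$ given by $du\mapsto P_1$, $dv\mapsto P_2$. Put
$$\mathcal V(g)=(\delta g)^*(1),$$
where the star is the formal adjoint. On series $\mathcal V$ acts coefficientwise.

Since $\delta(g_x)=D\circ\delta g$, the map $\delta$ vanishes on $C$. So $\mathcal V$ is $C$-linear, and it annihilates $g_x$ and $g_x/g$ for every nonzero series $g$.

**Proposition 3.3.** *One has $\mathcal V(uy)=\Xi$, where $\Xi=P_1^*f-P_2^*e\ne0$. Consequently $2uy$ is not the logarithmic derivative of a series over $\mathcal F$.*

**Proof.** Put $\pi=\lambda+2uy$. From (6) and (11) we obtain $e_x=\pi e-u$ and $\delta y_x=-\pi\,\delta y-\delta v-y^2\delta u$. Together with $f=y-ey^2$ they give
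$$\delta(uy)=f\,\delta u-e\,\delta v-D\circ(e\,\delta y).$$
This proves the formula. By Proposition 3.2, $\Xi\neq0$. ∎

## 4. The reflection matrix of a compatible constraint

The matrix $Y^{-1}VY-Y^{-1}Y_t$ equals $\omega\sigma/2+O(\lambda^{-1})$. It is diagonal by (7), (12) and $(*)$. Let $\kappa=\omega+O(\lambda^{-1})$ be twice its first entry. Then $\pi_t=\kappa_x$, and we may introduce a symbol $E$ with $E_x=\pi E$, $E_t=\kappa E$. The matrix
$$Q=E\begin{pmatrix}-y&1\\-y^2&y\end{pmatrix}$$
satisfies (6) and $Q_t=[V,Q]$.

The squared eigenfunctions $(Q_{12},Q_{21})=(E,-y^2E)$ solve the linearized flow. We recall the reason. Take a second spectral parameter $\nu$ and expand $Z=Q/(\lambda-\nu)$ in powers of $\nu^{-1}$. The variation of $U$ in question is $[\sigma/2,Q]=Z_x+[Z,U(\nu)]$. The corresponding variation of $Q_0(\nu)$ is $[Z,Q_0(\nu)]$, so that of $V(\nu)$ is
$$[Z,V(\nu)]_+=[Z,V(\nu)-V(\lambda)]=Z_t+[Z,V(\nu)].$$
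This is an infinitesimal gauge transformation, and it preserves (7).

Let $\mathcal H$ be the space of expressions $gE$, where $g$ is a series. The operator $D$ raises the degree of $g$ by one and preserves its leading coefficient. Hence $\mathcal H$ is a one-dimensional vector space over the skew field $\mathcal P=\mathcal F((D^{-1}))$ of pseudodifferential operators.

**Proposition 4.1.** *Every $\mathcal P$-linear map $\Phi:\mathcal H\to\mathcal H$ commuting with $D_t$ is multiplication by an element of $C((\lambda^{-1}))$.*

**Proof.** Write $\pi=\lambda+\sum\pi_i\lambda^{-i}$ and $\kappa=\omega+\sum\kappa_i\lambda^{-i}$, $i\ge1$. We adjoin antiderivatives $s_i$ of the $\pi_i$ one at a time. If $\pi_i$ has none in the field built so far, we take a transcendental $s_i$ with $s_{i,x}=\pi_i$, $s_{i,t}=\kappa_i$. Such a step does not enlarge $\ker D=C$.

Put $W=\exp\sum s_i\lambda^{-i}=1+\sum W_i\lambda^{-i}$ and $E_0=W^{-1}E$. Then $E_{0,x}=\lambda E_0$ and $E_{0,t}=\omega_1E_0$, where $\omega_1=\omega+O(\lambda^{-1})$ has coefficients in $C$.

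Extend $\Phi$ to the larger field, and let $\Phi(E)=\chi E$, $\Phi(E_0)=\tau E_0$. The coefficients of $\chi$ lie in $\mathcal F$. Since $gE_0=g(D)E_0$, with the coefficients of $g$ written on the left,
$$\Phi(gE_0)=\sum_{i\ge0}\frac1{i!}\,\partial_\lambda^ig\;D^i\tau\;E_0.\tag{13}$$
For $g=\omega_1$, commutation with $D_t$ gives
$$\tau_t=\sum_{i\ge1}\frac1{i!}\,\partial_\lambda^i\omega_1\,D^i\tau .$$
Divide by $\partial_\lambda\omega_1$, which has degree $n-1\ge1$. The $x$-derivative of each coefficient of $\tau$ becomes a $C$-linear combination of derivatives of the preceding coefficients. By induction all coefficients of $\tau$ lie in $C[x]\subset\mathcal F$.

For $g=W$, formula (13) gives
$$(\chi-\tau)W=\sum_{i\ge1}\frac1{i!}\,\partial_\lambda^iW\,D^i\tau .$$
Suppose that $\tau_x=b\lambda^k+\dots$ with $b\ne0$. The right-hand side, and hence $\chi-\tau$, is $O(\lambda^{k-2})$. The coefficient of $\lambda^{k-i-1}$ in this equation expresses $ibW_i$ as an $\mathcal F$-linear combination of $1,W_1,\dots,W_{i-1}$. So $W$ is a series over $\mathcal F$. Since $W_x/W=2uy$, this contradicts Proposition 3.3.

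Thus $\tau_x=0$, and by (13) $\Phi$ is multiplication by $\tau$. ∎

**Proposition 4.2.** *The polynomial $\omega+\bar\omega$ is constant, and the operator $\mathcal L$ associated with $\Xi$ satisfies $\mathcal L(\lambda)=\mathcal L(-\lambda)$.*

**Proof.** Mark by a hat the objects built from the pair $(v,u)$. Compatibility implies that the linearized flow preserves the relation $\ell$, that is, $D_t\ell=M\ell$ with $M\in\mathcal F[D]$. Substitute the squared eigenfunctions of the two pairs into $\ell$:
$$\Theta=F_u(E)-F_v(y^2E)\in\mathcal H,\qquad \hat\Theta=F_v(\hat E)-F_u(\hat y^2\hat E)\in\hat{\mathcal H}.$$
Both elements are nonzero by Proposition 3.2, and both satisfy $\Theta_t=M\Theta$. Therefore the $\mathcal P$-linear isomorphism $\iota:\hat{\mathcal H}\to\mathcal H$ with $\iota(\hat\Theta)=\Theta$ commutes with $D_t$. It shifts all degrees by the same number.

By Proposition 4.1, $\iota$ carries multiplication by $\lambda$ into multiplication by a series $-\zeta\in C((\lambda^{-1}))$ of degree one. Hence $\iota(g\hat E)=g(-\zeta)\chi E$ for some nonzero series $\chi$. Applying this to $\hat E_x$ and $\hat E_t$ gives
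$$\hat\pi(-\zeta)=\pi+\chi_x/\chi,\qquad \hat\kappa(-\zeta)=\kappa+\chi_t/\chi .\tag{14}$$
It follows that
$$\zeta=-\lambda+O(1),\qquad \omega(\lambda)+\omega(\zeta)=O(1).\tag{15}$$

We have $\hat Q_0=\bar Q_0^T$, so $\hat\Xi=-\bar\Xi$. Applying $\mathcal V$ to the first equation of (14), we get $\Xi(\lambda)=-\Xi(\zeta)$. Both $\mathcal L(\lambda)$ and $\mathcal L(\zeta)$ are monic of order 3 over $\mathcal S$ and annihilate $\Xi(\lambda)$. By Proposition 3.2 they coincide. In particular,
$$a(\zeta)=a(\lambda).\tag{16}$$

Thus $\zeta$ is algebraic over $\mathcal F(\lambda)$. Differentiating its minimal polynomial in $x$ shows that this polynomial has coefficients in $C(\lambda)$. The conjugates of $\zeta$ are therefore Puiseux series in $\lambda^{-1}$ over $C$, and they satisfy (16). They have positive degree, because $a$ has no poles in $C$.

Since $\sqrt{-a}=\lambda+O(1)$ is invertible under composition, (16) has only two solutions of positive degree, namely $\lambda$ and $\zeta$. The first is not conjugate to the second. Hence $\zeta\in C(\lambda)$.

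A finite pole of $\zeta$ would be a pole of $a(\zeta)=a(\lambda)$ in $C$. So $\zeta=-\lambda+b$. The two leading terms in (15) show that $n$ is odd and $b=0$. Then (15) says that $\omega+\bar\omega$ is constant. ∎

**Definition.** A *reflection matrix* of the pair $(u,v)$ is a matrix $K$ over $\mathcal F[\lambda]$ such that
$$K_x=UK+K\bar U^T,\qquad \bar K^T=-K,\qquad \det K\ne0.\tag{17}$$
It is *reduced* if it is not divisible by any polynomial $\lambda^2-\nu$.

Its determinant belongs to $C[\lambda^2]$. A gauge matrix $G$ takes $K$ to $GK\bar G^T$. The pair $(1,w)$ has the reflection matrix
$$K_0=\begin{pmatrix}0&1\\-1&-\lambda\end{pmatrix}.$$

**Proposition 4.3.** *A reduced reflection matrix exists and is unique up to a factor from $C$.*

**Proof.** By Proposition 4.2 the systems (6) with the matrices $U$ and $\bar U$ are equivalent to the same scalar equation. The matrix $-\bar U^T$ is conjugate to $\bar U$ by a constant matrix. So there is an isomorphism $\Psi$ over $\mathcal F(\lambda)$ from the system (6) for $-\bar U^T$ to the system for $U$.

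Let $\Psi^\dagger$ be its adjoint with respect to the trace form. The endomorphism $\Psi\Psi^\dagger$ takes $Q_0$ to a solution in series. By (12) and $(*)$ this solution is $rQ_0$ with $r\in C((\lambda^{-1}))\subset\mathcal S$. Irreducibility over $\mathcal S$ gives $\Psi\Psi^\dagger=r$, so $r\in C(\lambda)$.

The element $s=\det\Psi/r$ satisfies $s^2=r$. Hence $\Psi/s$ is again an isomorphism, and it is an isometry of determinant one. Such an isometry is conjugation by a matrix $K$ over $\mathcal F(\lambda)$. We choose $K$ polynomial, with coprime entries and monic determinant. Then
$$K_x=UK+K\bar U^T+gK .$$
The scalar $g$ is a polynomial, because the entries are coprime. Since $2g=(\det K)_x/\det K$ and $\det K$ is monic, $g=0$.

If $K'$ is another rational solution of the first equation in (17), the traceless part of $K'K^{-1}$ solves (6) and must vanish. So $K'$ is a $C(\lambda)$-multiple of $K$. Taking $K'=\bar K^T$ and using coprimality, we get $\bar K^T=\pm K$. For the plus sign we replace $K$ by $\lambda K$. The resulting matrix is a reduced reflection matrix.

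The ratio of two reflection matrices is an even function in $C(\lambda)$. If both are reduced, it is constant. ∎

## 5. Undressing of the constraints

**Proposition 5.1.** *The pair $(u,v)$ has a representation (9) with $c,\mu_i\in C$ and $w,v(i)\in\mathcal F$. If $G$ is the product of the corresponding gauge matrices, then $GK_0\bar G^T$ is reduced.*

**Proof.** Let $(\tilde u,\tilde v)$ be the current pair and $\tilde K$ its reduced reflection matrix. Suppose that $\det\tilde K$ has a root $\mu\in C$. We shall find $u\in\mathcal F$ satisfying the first equation of (5). The second equation then defines $v$. We put
$$K=B^{-1}\tilde K\bar B^{-T}=\frac{\operatorname{adj}B\;\tilde K\,(\operatorname{adj}\bar B)^T}{\mu^2-\lambda^2},\qquad \operatorname{adj}B(\mu)=\begin{pmatrix}1\\\tilde v\end{pmatrix}(1,\,-u),\tag{18}$$
and choose $u$ so that $K$ is a polynomial.

Let $\mu\ne0$. Then $\tilde K(\mu)\neq0$, since otherwise $\tilde K(-\mu)=0$ as well. The column space of $\tilde K(\mu)$ is a line invariant under $D-\tilde U(\mu)$. As $\tilde v\ne0$, it is spanned by a vector $(u,1)^T$, and its invariance is the first equation of (5). The numerator in (18) vanishes at $\mu$, and by skew symmetry at $-\mu$.

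Let $\mu=0$. The matrix $\tilde K(0)$ is skew and singular, hence zero. The matrix $S=\partial_\lambda\tilde K(0)$ is symmetric and nonzero. Put $k(z)=(1,-z)S(1,-z)^T$, and extend $D$ to $\mathcal F[z]$ by $Dz=\tilde u+\tilde vz^2$. Equation (17) gives $Dk=2\tilde vzk$. Therefore $k$ has positive degree, and each of its factors $z-u$ divides $D(z-u)$. This is the first equation of (5). Since $k(u)=0$, the numerator in (18) is divisible by $\lambda^2$.

In both cases $K$ is a reflection matrix of $(u,v)$. It is reduced because $\tilde K=BK\bar B^T$ is. The degree of its determinant is smaller by two. After finitely many steps $\det K$ does not depend on $\lambda$.

By (12) and $(*)$, every reflection matrix has the form
$$K=Y\,\mathrm{diag}(\alpha,\beta)\,\bar Y^T,\tag{19}$$
where $\alpha,\beta$ are odd series. For the same reason $\tilde Y^{-1}LY$ is diagonal, with leading terms $\lambda$ and $\lambda^{-1}$. So the shift $T$ changes $(\deg\alpha,\deg\beta)$ by $(2,-2)$. At present these degrees sum to zero, and some power of $T$ makes them $(-1,1)$. The matrix $K$ remains polynomial, since $\det L=1$.

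Now $K_{11}=O(\lambda^{-1})$, so $K_{11}=0$. Then $\det K=K_{12}\bar K_{12}$ shows that $K_{12}=-K_{21}=b\in C$. The entries $(1,2)$ and $(2,2)$ of (17) give $uK_{22}=-\lambda b$ and $K_{22,x}=0$. Thus $u=c\in C$, and $K$ is proportional to $\mathrm{diag}(c,1)\,K_0\,\mathrm{diag}(c,1)$. Reversing the steps proves the proposition. ∎

This shows that the solutions of the constraint are dressed solutions. It remains to exclude that they form only a special part of them.

**Proposition 5.2.** *If $K=GK_0\bar G^T$ is reduced, then the functions $x,v(1),\dots,v(N),w,w_x,\dots$ are independent on a generic level set of $c,\mu_1,\dots,\mu_N$. This level set has no nonconstant first integrals.*

**Proof.** Put $p=\prod(\lambda-\mu_i)$ and $\mathcal A=\mathcal F[\lambda]/(p)$, so that $\det G=cp$. We have $G(\mu_i)\ne0$, since otherwise $\lambda^2-\mu_i^2$ would divide $K$. The kernel of $G(\mu_i)$ is an invariant line of the linear problem for $(1,w)$. The vector $(0,1)^T$ does not span such a line. Hence the second column of $G(\mu_i)$ is nonzero.

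It follows that the kernel of $G$ on $\mathcal A^2$ is generated by a unique vector $(1,\gamma)^T$. The rows of $G$ are multiples of $(-\gamma,1)$ modulo $p$. By invariance of the kernel, $\eta=\gamma+\lambda/2$ satisfies
$$\eta_x=\lambda^2/4-\eta^2-w\qquad\text{in }\mathcal A.\tag{20}$$
The $N$ coefficients of $\eta$ are rational functions of $c,\mu_i,v(i)$ and the derivatives of $w$.

*The elements $\lambda^{2k}$ and $\lambda^{2k}\eta$, $k\ge0$, span $\mathcal A$.* By Nakayama's lemma it suffices to check that $1,\eta$ span $\mathcal A/(\lambda^2-\nu)$ for every $\nu$. This can fail only if $\lambda^2-\nu$ divides both $p$ and $\bar\eta-\eta$. But
$$(-\gamma,1)\,K_0\,(-\bar\gamma,1)^T=\bar\eta-\eta ,$$
so $\lambda^2-\nu$ would then divide $K$.

*The derivatives of $w$ are independent of $x,c,\mu_i,\eta$ and of each other.* Otherwise, by (20), the differentials of all these functions would span a finite-dimensional space. After adding the $dv(i)$, it would contain all of $\Omega$.

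Let $\mathcal Z$ be the local image of the map $(x,c,\mu_i,\eta)$. For $g\in\mathcal A$ write $g\partial_\eta$ for the vector field $\dot\eta=g$. The image of $D$ is $\xi_0-w\xi_1$, where
$$\xi_0=\partial_x+(\lambda^2/4-\eta^2)\partial_\eta,\qquad \xi_1=\partial_\eta .$$
Since $w$ varies along the fibres of the map, both fields are tangent to $\mathcal Z$, and so are their commutators. The operator $\operatorname{ad}\xi_0$ acts on the coefficients of $\partial_\eta$ by
$$1\mapsto2\eta,\qquad \eta\mapsto\lambda^2/4+\eta^2\mapsto\lambda^2\eta ,$$
and $\operatorname{ad}\xi_1$ takes $\lambda^2\eta$ to $\lambda^2$. Both operators commute with multiplication by $\lambda$. So all fields $\lambda^{2k}\partial_\eta$ and $\lambda^{2k}\eta\,\partial_\eta$ are tangent to $\mathcal Z$. Together with $\xi_0$ they span all directions of $x$ and $\eta$.

Thus $x,\eta,w,w_x,\dots$ are independent on a level set. The $N$ coefficients of $\eta$ are functions of the $N$ variables $v(i)$ and the derivatives of $w$. Hence we may replace them by the $v(i)$, and either set serves as coordinates.

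A first integral in the coordinates $x,\eta,w,w_x,\dots$ cannot contain any derivative of $w$ or $w$ itself, as one sees from the highest one. It is then annihilated by $\xi_0$ and $\xi_1$, so it is constant. ∎

Substitute (9) into $F$, with $c,\mu_i$ fixed at their values on a level set. The result is an analytic function of finitely many of the variables $x,v(i),w,w_x,\dots$. By Proposition 5.2 it vanishes on an open set, hence identically. The same argument applies to the equations of the level set. So the level set coincides locally with $\mathcal D_{N,j}$. This proves case ii) of the Theorem.

## 6. Boundary conditions of a given order

We now prove the converse part of the Theorem. Fix numbers $c\ne0$ and $\mu_i$. Take $x,v(i),w,w_x,\dots$ as independent coordinates, and define $\mathcal F'$ and $\Omega'$ for them as in Section 3.

The module $\Omega'/\mathcal F'[D]dw$ has dimension $N$. After extension to pseudodifferential operators, every $dg$ is a multiple of $dw$. Let $o(g)$ be the order of the multiplier, with $o(g)=-\infty$ if it is zero. If $A_1dg=A_2dw$ with nonzero differential operators $A_1,A_2$, then $o(g)=\operatorname{ord}A_2-\operatorname{ord}A_1$. Computing the codimension of the submodule generated by this element in two ways gives
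$$\dim\Omega'/\mathcal F'[D]dg=N+o(g).\tag{21}$$

**Proposition 6.1.** *All shifts of the pair (9) are defined. With $s=2(i+j)+N-2$, one has $o(v_i)=|s|-2$ for $s\ne0$, and $o(v_i)\le-2$ for $s=0$.*

**Proof.** For $N=j=0$ we have $v_0=w/c$, $v_1=1/c$, $v_2=1/(cw)$. By (4), each further shift in either direction raises the order by two. A change of $j$ only renumbers the $v_i$.

Now apply $B_\mu$. Each $\tilde v_i$ is a fractional linear function of the new independent variable $\tilde v$, given by a product of matrices $L(\mu)^{\pm1}$. So it is finite and nonzero. Since $TB_\mu=B_\mu T$, it satisfies
$$-\tilde v_{i,x}=v_i+\mu\tilde v_i+\tilde v_i^2/v_{i+1}.$$
Linearizing, we get $o(\tilde v_i)\le\max(o(v_i),o(v_{i+1}))-1$, with equality when the two orders differ. They differ unless $s=-1$. The bound equals $\max(|s|,|s+2|)-3=|s+1|-2$, which completes the induction. ∎

**Proposition 6.2.** *For the pair (9) the matrix $GK_0\bar G^T$ is reduced.*

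**Proof.** The matrix $K_0$ is reduced, and $S_c$ and $T$ preserve this property. Suppose that $\lambda^2-\nu$ divides $\tilde K=BK\bar B^T$. Then $\nu$ is a number, since it is a root of the determinant. We have
$$\tilde K_{22}=K_{11}\tilde v^2-(K_{12}+K_{21})\tilde v+K_{22},$$
where $\tilde v$ is independent of the coefficients of $K$. So $\lambda^2-\nu$ divides $K_{11}$, $K_{22}$ and $K_{12}+K_{21}$. By (17),
$$(K_{12}+K_{21})_x=\lambda(K_{12}-K_{21})+2uK_{22}-2vK_{11},$$
so it also divides $\lambda(K_{12}-K_{21})$. The polynomial $K_{12}-K_{21}$ is even, hence it is divisible by $\lambda^2-\nu$ even if $\nu=0$. Thus $K$ is not reduced. The assertion follows by induction. ∎

By Proposition 6.1 one of the functions $u,v$, say $v$, has independent derivatives. Both are rational in the derivatives of one arbitrary function and finitely many other variables. So there is a least $m$ for which $u^{(m)}$ is algebraic over $u,\dots,u^{(m-1)}$ and the derivatives of $v$. This relation is a single constraint defining $\mathcal D_{N,j}$. It is compatible with $t_3$, and its field $\mathcal F$ embeds in $\mathcal F'$. By Propositions 6.2 and 5.2 it has no nonconstant first integrals.

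Proposition 3.1 and the uniqueness in Proposition 4.3 hold over $\mathcal F'$. Hence $GK_0\bar G^T$ is a constant multiple of the reduced reflection matrix of the constraint, which is defined over $\mathcal F$. The steps (18) recover the intermediate pairs from this matrix by algebraic operations. So $w$ and all $v(i)$ lie in $\mathcal F$, and $\Omega'=\mathcal F'\otimes\Omega$.

The order of $F_u$ is the dimension of $\Omega/\mathcal F[D]dv$, and symmetrically for $F_v$. By (21) and Proposition 6.1 the order of the constraint is
$$N+\max(o(u),o(v))=N-1+|N+2j-1| ,$$
which equals (10).

Finally, $\tilde Y^{-1}BY$ is diagonal with leading terms $\lambda$ and $1$, and for $K_0$ one has $\alpha/\beta=\lambda^{-2}+\dots$ in (19). Therefore
$$\det K=\mathrm{const}\cdot\prod_i(\lambda^2-\mu_i^2),\qquad \alpha/\beta=(-1)^Nc^2\lambda^{2N+4j-2}+\dots$$
Since $K$ is unique up to a constant factor, the constraint determines $N$, the $\mu_i^2$, $j$ and $c^2$. The Theorem is proved.

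**Consequence.** *A nondegenerate constraint without nonconstant first integrals that is compatible with a flow $t_n$, $n\ge2$, has even order. Those of order $2k$ form exactly $4k+3$ families. The family $\mathcal D_{N,j}$ has $N+1$ essential parameters, and $N\le2k+1$.*

**Proof.** The number (10) equals $2k$ exactly when $0\le N\le2k+1$ and $j=-k$ or $j=k+1-N$. These two values of $j$ coincide only for $N=2k+1$. ∎

Thus there are ten families of order at most three:

| $N$ | values of $j$ | boundary condition, up to a shift |
|---|---|---|
| 0 | $-1,0,1,2$ | $e^{q_1}=\mathrm{const}$ |
| 1 | $-1,0,1$ | Sklyanin's condition $e^{q_1}=c_1e^{-q_0}+c_2$ |
| 2 | $-1,0$ | the three-parameter condition of [1] that contains the $D_n$ case |
| 3 | $-1$ | the condition of [1] that leads to the elliptic Calogero–Degasperis equation |

These are the ten entries of Table 1 of [1], together with their images under $S_c$. Any relation between the coordinates and velocities of four neighbouring particles is a constraint of order at most three. If it has no nonconstant first integrals and is compatible with some $t_n$, $n\ge2$, it is therefore degenerate or belongs to this list.

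## 7. Dependence of the boundary conditions on $x$

Consider the transformation $X_\varepsilon:q_j\to q_j+\varepsilon x$ of [1, Section 5], that is, $\tilde u=e^{\varepsilon x}u$, $\tilde v=e^{-\varepsilon x}v$. The gauge matrix $e^{\varepsilon x\sigma/2}$ takes $U(\lambda)$ to $\tilde U(\lambda+\varepsilon)$. Hence $X_\varepsilon$ takes the flow $\omega(\lambda)$ to the flow $\omega(\lambda-\varepsilon)$. It commutes with $T$ and preserves the degenerate constraints.

**Proposition 7.1.** *Let a nondegenerate constraint (3) be compatible with an arbitrary flow $\omega=\sum\omega_i\lambda^i$ of degree $n\ge2$, and put $\varepsilon=-\omega_{n-1}/(n\omega_n)$. Then $\omega(\varepsilon+\lambda)+\omega(\varepsilon-\lambda)$ is constant, and the constraint is the image under $X_\varepsilon$ of a constraint of type ii). It is compatible with all flows $(\lambda-\varepsilon)^{2k+1}$. The number $\varepsilon$ depends only on the constraint.*

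**Proof.** The transformation $X_{-\varepsilon}$ takes the flow to $\omega(\lambda+\varepsilon)$, which has no term $\lambda^{n-1}$, and the Theorem applies. It gives all assertions except the last, and shows that $n$ is odd.

If two values $\varepsilon\ne\varepsilon'$ occurred, the constraint would be compatible with $(\lambda-\varepsilon)^3-(\lambda-\varepsilon')^3$. This flow has degree two, which is impossible. ∎

The dressed constraints do not contain $x$. So $X_\varepsilon$ is the only source of explicit dependence on $x$.

**Consequence.** *Two nondegenerate boundary conditions with different values of $\varepsilon$ have no common flow of degree at least two.*

This is the situation in which the lattice of length one gives the third, fifth and sixth Painlevé equations [1, Section 5].

## References

1. V. E. Adler, I. T. Habibullin, Integrable boundary conditions for the Toda lattice, *J. Phys. A* **28** (1995) 6717; solv-int/9505003.
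2. B. Gürel, M. Gürses, I. Habibullin, Boundary value problems for integrable equations compatible with the symmetry algebra, *J. Math. Phys.* **36** (1995) 6809.
3. V. E. Adler, I. T. Habibullin, Boundary conditions for integrable lattices, *Funct. Anal. Appl.* **31** (1997) 75.
4. I. T. Habibullin, A. N. Vil'danov, Integrable boundary conditions for nonlinear lattices, solv-int/9812002.
5. E. K. Sklyanin, Boundary conditions for integrable equations, *Funct. Anal. Appl.* **21** (1987) 164; Boundary conditions for integrable quantum systems, *J. Phys. A* **21** (1988) 2375.
6. V. B. Kuznetsov, M. F. Jørgensen, P. L. Christiansen, New boundary conditions for integrable lattices, hep-th/9503168.
7. A. V. Tsiganov, Dynamical boundary conditions for integrable lattices, *J. Phys. A* **31** (1998) 8049.
8. J. Avan, V. Caudrelier, N. Crampé, From Hamiltonian to zero curvature formulation for classical integrable boundary conditions, *J. Phys. A* **51** (2018) 30LT01.
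9. N. H. Li, Y. Q. Li, Constraints and soliton solutions for the KdV hierarchy and AKNS hierarchy, arXiv:1011.5752.
10. A. B. Shabat, R. I. Yamilov, Symmetries of nonlinear chains, *Algebra i Analiz* **2**:2 (1990) 183.
11. A. V. Mikhailov, A. B. Shabat, R. I. Yamilov, The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems, *Russian Math. Surveys* **42**:4 (1987) 1.
12. A. Sergyeyev, Time dependence and (non)commutativity of symmetries of evolution equations, nlin/0012016.
13. A. V. Mikhailov, Formal diagonalisation of Lax–Darboux schemes, arXiv:1512.07664.
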